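\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Wo}{\overset{o}{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Martin Boundary of a Random Walk on a Weyl Chamber:
a Second Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract:}
We give a short and elementary proof of Collins' Ney--Spitzer theorem for the
Bernoulli walk on the fusion algebra of $SU(n)$. The convergence of the Martin
kernel and the minimality of its limits each come from the computation of one
second moment. No estimate of the Green function and no quantum probability
are needed, and we obtain a rate of convergence that is uniform up to the walls
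of the chamber. We also give a direct proof of Collins' representation theorem
for positive harmonic elements on the dual of a compact group.

\bigskip

{\sc R\'esum\'e :}
Nous donnons une preuve courte et \'el\'ementaire du th\'eor\`eme de
Ney--Spitzer obtenu par Collins pour la marche de Bernoulli sur l'alg\`ebre de
fusion de $SU(n)$. La convergence du noyau de Martin et la minimalit\'e de ses
limites r\'esultent chacune du calcul d'un moment d'ordre deux. La vitesse de
convergence obtenue est uniforme jusqu'aux murs de la chambre. Nous donnons
aussi une preuve directe de son th\'eor\`eme de repr\'esentation des
\'el\'ements harmoniques positifs sur le dual d'un groupe compact.

\section{Introduction}

To find the Martin boundary of a transient Markov chain, one has to compute
limits of quotients of Green functions. For walks with drift on $\mathbb{Z}^d$,
Ney and Spitzer \cite{NS} did this by finding the asymptotics of the Green
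function itself, and they showed that the boundary is the sphere of directions.

Biane's work on quantum random walks (\cite{B1}, \cite{B2}) leads to the same
question for walks killed on the walls of a Weyl chamber. Collins
\cite[Theorem 4.1]{Co} answered it for the submarkovian Bernoulli walk of
$SU(n)$: the boundary is the simplex of directions of the closed chamber, and
all its points are minimal. His proof has three steps. A determinantal formula
brings in Schur polynomials. An analysis of Laplace type then locates the terms
that dominate the Green series. Finally, minimality is deduced from Biane's
Choquet--Deny theorem on the dual of $SU(n)$.

Later work on walks killed outside a cone relies on complex analysis in
dimension two \cite{KR}, or on large deviations and ratio limit theorems
(\cite{IL}, \cite{I}). For walks coming from representation theory, Martin
kernels in interior directions are studied in \cite{LLP}, and extremal harmonic
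functions are classified in \cite{LT} by means of the Kerov--Vershik ring
theorem.

The aim of this paper is to prove Collins' theorem (Theorem \ref{main}) from the
first of his three steps alone. That step shows that the Martin kernel is, up to
a small error, the mean of a Schur polynomial at a random point $Z$ of a
segment. We never estimate the law of $Z$. Instead we observe that the
polynomials $1$, $\Pi=X_1\cdots X_n$ and $\Pi^2$ are three Schur polynomials
attached to the \emph{same} state, because the determinant is trivial on
$SU(n)$. This state is the base point, where the Martin kernel equals $1$. So
$\E(\Pi(Z)-1)^2$ is close to $1-2+1=0$, and $Z$ is close to the only point of
the segment at which $\Pi=1$. A second computation of the same kind gives
minimality.

Several ingredients are not new. Lemma \ref{ratio} is classical. It follows from
the formula of Okounkov and Olshanski for skew dimensions \cite[(0.14)]{OO}, and
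a version of it is \cite[Lemma 4.3]{Co}. We prove it in full. The map $\phi$
below is that of \cite{Co}. The idea that a multiplicative functional must be
extremal is due to Kerov and Vershik (see \cite[Section 2]{LT}). Our
contribution is the second moment identity (\ref{variance}), which replaces the
asymptotic analysis of the Green series.

Section \ref{reminders} recalls definitions and three facts about determinants.
Section \ref{weyl} contains the whole proof of Theorem \ref{main}. Section
\ref{quantum} is independent of it, and gives a direct proof of the other
principal result of \cite{Co}, the representation theorem for quantum random
walks. Results of \cite{Co} are numbered as in the arXiv version.

\section{Reminders}\label{reminders}

\subsection{Martin compactification}

Let $P$ be a submarkovian kernel on a countable set $\mathcal{E}$ whose Green
kernel $U=\sum_{l\geq 0}P^l$ has finite and strictly positive entries. Given a
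base point $x_0$, the \emph{Martin kernel} is $K(x,y)=U(x,y)/U(x_0,y)$. The
\emph{Martin compactification} is the unique compactification of the discrete
space $\mathcal{E}$ such that the functions $K(x,\cdot)$ extend continuously and
their extensions separate the points of the boundary $MB$ (see
\cite[Chapter 7]{W}).

A function $h$ is \emph{harmonic} if $Ph=h$. A nonzero harmonic function
$h\geq 0$ is \emph{minimal} if its multiples are the only harmonic functions $g$
with $0\leq g\leq h$. We write $MB^{min}$ for the set of $\xi\in MB$ such that
$K(\cdot,\xi)$ is a minimal harmonic function.

\subsection{Alternating polynomials}

Fix $n\geq 2$, and let $e_1,\ldots,e_n$ be the canonical basis of
$\mathbb{Z}^n$. We put $\one=(1,\ldots,1)$ and $\rho=(n-1,\ldots,1,0)$. For an
$n$-tuple $X$ we put $|X|=\sum_i X_i$ and $\Pi(X)=\prod_i X_i$. Let
\begin{equation*}
\Lambda=\{x\in\mathbb{Z}^n : x_1>\cdots>x_n\geq 0\},
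\qquad a_x(X)=\det\bigl(X_i^{x_j}\bigr).
\end{equation*}
Every alternating polynomial is divisible by the Vandermonde determinant
$a_\rho$. For $x\in\Lambda$, the quotient $S_x=a_x/a_\rho$ is the Schur
polynomial $s_{x-\rho}$. It is homogeneous of degree $|x|-|\rho|$. We use the
following facts (see \cite[I.3]{M}).
\begin{itemize}
\item[(a)] For $x,v\in\Lambda$, the coefficient of $X^v$ in $a_x$ is
$\delta_{x,v}$. The $a_x$ span the alternating polynomials, so the $S_x$ span
the symmetric polynomials.
\item[(b)] $S_\rho=1$ and $S_{x+\one}=\Pi\, S_x$.
\item[(c)] $|X|\,a_x=\sum a_{x+e_i}$, where the sum is over the $i$ such that
$x+e_i\in\Lambda$. Indeed, antisymmetrizing $|X|X^x$ gives the sum over all $i$,
and the extra determinants have two equal columns.
\end{itemize}

\section{The Ney--Spitzer theorem on the Weyl chamber}\label{weyl}

\subsection{Main result}

The weight lattice of $SU(n)$ is $\mathbb{Z}^n/\mathbb{Z}\one$, and the open
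Weyl chamber $\Wo$ is the image of $\Lambda$ in it. We represent a point of
$\Wo$ by the element $y\in\Lambda$ with $y_n=0$. A function on $\Wo$ is also
regarded as a function on $\Lambda$ that is invariant under $x\mapsto x+\one$.
This applies in particular to the first variable of the kernels below.

Fix $0<q<1$ and put $t=q/n$. The walk makes each step $e_i$ with probability
$t$, and is killed when it leaves $\Wo$. Thus, for $x,y\in\Wo$, we have
$P(x,y)=t$ if $y\equiv x+e_i$ modulo $\one$ for some $i$, and $P(x,y)=0$
otherwise. The base point is $\rho$. Let
\begin{align*}
\Sigma&=\{\sigma\in\mathbb{R}^n : \sigma_1\geq\cdots\geq\sigma_n=0,\
|\sigma|=1\},\\
C&=\{z\in\mathbb{R}^n : z_1\geq\cdots\geq z_n\geq 0,\ |z|=1/t\},\\
A_q&=\{z\in C : \Pi(z)=1\}.
\end{align*}
We make $\Wo\cup\Sigma$ a compact space by embedding it in $\Sigma\times[0,1]$
through $y\mapsto(y/|y|,1/|y|)$ and $\sigma\mapsto(\sigma,0)$. A sequence of
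$\Wo$ then tends to $\sigma$ iff $|y|\to\infty$ and $y/|y|\to\sigma$. The subset
$\Wo$ is dense, since $\rho+\lfloor d\sigma\rfloor\to\sigma$ as $d\to\infty$.

\begin{Thm}\label{main}
The Martin compactification of $(\Wo,P)$ is $\Wo\cup\Sigma$, and
$MB=MB^{min}=\Sigma$. More precisely, the map
\begin{equation*}
\psi: A_q\to\Sigma,\qquad \psi(z)=\frac{z-z_n\one}{|z-z_n\one|}
\end{equation*}
is a homeomorphism, and if $\phi$ is its inverse, then for every $x$
\begin{equation}\label{rate}
K(x,y)=s_{x-\rho}\bigl(\phi(y/|y|)\bigr)+O(|y|^{-1/2}),\qquad y\in\Wo .
\end{equation}
\end{Thm}

Throughout this section, the constants in $O(\cdot)$ depend only on $n$, $q$ and
$x$. In Subsection \ref{asymptotics} we identify $MB$, and in Subsection
\ref{minimality} we show that all its points are minimal.

\subsection{Limit of the Martin kernel}\label{asymptotics}

For $x,v\in\Lambda$, let $N(x,v)$ be the number of paths in $\Lambda$ from $x$
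to $v$ with steps $e_1,\ldots,e_n$, and put
\begin{equation*}
T(x,v)=t^{|v|-|x|}N(x,v),\qquad \widehat{v}=\frac{v}{t|v|}\in C .
\end{equation*}
A path of the walk lifts uniquely to $\Lambda$ once a lift of its starting point
is chosen. Hence, for \emph{every} $x\in\Lambda$, every $y\in\Wo$ and every
function $g$ on $\Wo$,
\begin{equation}\label{lift}
U(x,y)=\sum_{k\geq 0}T(x,y+k\one),\qquad
P^lg(x)=\sum_{v\in\Lambda,\ |v|=|x|+l}T(x,v)g(v).
\end{equation}
If $v_i\geq x_i$ for all $i$, then $N(x,v)>0$: raise the first coordinate, then
the second, and so on. So $T(\rho,v)>0$ for all $v\in\Lambda$, and
$0<U(x,y)\leq(1-q)^{-1}$.

\begin{Lem}\label{ratio}
For $x,v\in\Lambda$, we have
$T(x,v)/T(\rho,v)=S_x(\widehat{v})+O(1/|v|)$.
\end{Lem}

\begin{proof}
Put $r=|v|$ and $m=|x|-|\rho|$. Discarding finitely many $v$, we may assume that
$l=r-|x|\geq 0$. By (c) and (a), $N(x,v)$ is the coefficient of $X^v$ in
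$|X|^la_x$. With the convention $1/j!=0$ for $j<0$, the multinomial formula
gives
\begin{equation*}
N(x,v)=\sum_{\pi\in\mathfrak{S}_n}
\frac{\sgn(\pi)\;l!}{\prod_i(v_i-x_{\pi(i)})!}
=\frac{l!}{\prod_i v_i!}\,b_x(v),
\end{equation*}
where $b_x(X)=\det\bigl(X_i(X_i-1)\cdots(X_i-x_j+1)\bigr)$. The polynomial
$b_x-a_x$ is alternating, of degree less than $|x|$. So $b_x=a_\rho(S_x+R_x)$,
where $R_x$ is a polynomial of degree less than $m$. In particular
$b_\rho=a_\rho$. Therefore
\begin{equation*}
\frac{T(x,v)}{T(\rho,v)}
=t^{-m}\,\frac{(r-|x|)!}{(r-|\rho|)!}\,\bigl(S_x(v)+R_x(v)\bigr).
\end{equation*}
The quotient of factorials is $r^{-m}(1+O(1/r))$. Since $0\leq v_i\leq r$, we
have $S_x(v)=O(r^m)$ and $R_x(v)=O(r^{m-1})$. Finally
$(tr)^{-m}S_x(v)=S_x(\widehat{v})$.
\end{proof}

For $\sigma\in\Sigma$, let $J_\sigma\subset C$ be the segment formed by the
points
\begin{equation*}
z_\sigma(u)=(1-u)\,\sigma/t+u\,\one/q,\qquad 0\leq u\leq 1 .
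\end{equation*}

\begin{Lem}\label{segment}
The segment $J_\sigma$ meets $A_q$ at exactly one point $\phi(\sigma)$, and
\begin{equation}\label{distance}
\|z-\phi(\sigma)\|_1\leq\frac{2n}{1-q}\,|\Pi(z)-1|,\qquad z\in J_\sigma .
\end{equation}
The map $\phi$ is a homeomorphism from $\Sigma$ onto $A_q$, with inverse $\psi$.
\end{Lem}

\begin{proof}
The geometric mean $\gamma(u)=\Pi(z_\sigma(u))^{1/n}$ is continuous and concave,
with $\gamma(0)=0$ and $\gamma(1)=1/q>1$. Choose $u_0\in\,]0,1[$ with
$\gamma(u_0)=1$, and put $\phi(\sigma)=z_\sigma(u_0)$. By concavity, for
$u\neq u_0$,
\begin{equation*}
\frac{\gamma(u)-1}{u-u_0}\geq\frac{\gamma(1)-1}{1-u_0}\geq\frac{1-q}{q}.
\end{equation*}
Since $|\gamma^n-1|\geq|\gamma-1|$ and $J_\sigma$ has $\ell^1$ length at most
$2n/q$, this gives (\ref{distance}), and hence uniqueness.

A point $z\in C$ other than $\one/q$ lies on exactly one segment $J_\sigma$: the
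equation $z=z_\sigma(u)$ is equivalent to $u=qz_n$ and
$\sigma=(z-z_n\one)/|z-z_n\one|$. As $\one/q\notin A_q$, the map $\psi$ is a
continuous bijection from the compact set $A_q$ onto $\Sigma$, with inverse
$\phi$.
\end{proof}

\begin{Prop}\label{limit}
The estimate (\ref{rate}) holds.
\end{Prop}

\begin{proof}
Let $y\in\Wo$ and $\sigma=y/|y|$. Let $V$ be the random variable equal to
$y+k\one$ with probability $T(\rho,y+k\one)/U(\rho,y)$, for $k\geq 0$, and put
$Z=\widehat{V}$. Then $Z=z_\sigma(1-|y|/|V|)$ lies in $J_\sigma$. By
(\ref{lift}) and Lemma \ref{ratio}, for every $x\in\Lambda$,
\begin{equation}\label{mean}
K(x,y)=\E\,\frac{T(x,V)}{T(\rho,V)}=\E\,S_x(Z)+O(1/|y|).
\end{equation}
The elements $x=\rho$, $\rho+\one$ and $\rho+2\cdot\one$ all represent the base
point, so $K(x,y)=1$ for each of them. By (b), their Schur polynomials are $1$,
$\Pi$ and $\Pi^2$. Thus (\ref{mean}) gives
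\begin{equation}\label{variance}
\E\bigl(\Pi(Z)-1\bigr)^2=1-2+1+O(1/|y|)=O(1/|y|).
\end{equation}
By (\ref{distance}) and the Cauchy--Schwarz inequality,
$\E\|Z-\phi(\sigma)\|_1=O(|y|^{-1/2})$. Since $S_x$ is Lipschitz on $C$,
(\ref{rate}) now follows from (\ref{mean}).
\end{proof}

So each $K(x,\cdot)$ extends continuously to $\Wo\cup\Sigma$, with
$K(x,\sigma)=S_x(\phi(\sigma))$. By (b), this formula holds for all
$x\in\Lambda$. If $K(\cdot,\sigma)=K(\cdot,\sigma')$, then by (a) every
symmetric polynomial takes the same value at $\phi(\sigma)$ and $\phi(\sigma')$.
These two tuples are nonincreasing, so they are equal, and $\sigma=\sigma'$.
Hence $\Wo\cup\Sigma$ is the Martin compactification.

\subsection{Minimality of the boundary points}\label{minimality}

\begin{Prop}\label{minimal}
For every $w\in A_q$, the function $h(x)=S_x(w)$ is a minimal harmonic function
on $\Wo$.
\end{Prop}

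\begin{proof}
We have $h=K(\cdot,\psi(w))\geq 0$ and $h(\rho)=1$. Dividing (c) by $a_\rho$ and
evaluating at $w$, where $|w|=1/t$, gives $Ph=h$.

For a harmonic function $g\geq 0$, an integer $r\geq|\rho|$ and a function $f$
on $C$, put
\begin{equation*}
I_r^g(f)=\sum_{v\in\Lambda,\ |v|=r}T(\rho,v)\,g(v)\,f(\widehat{v}).
\end{equation*}
By (\ref{lift}), $I_r^g$ is a positive measure of mass $g(\rho)$, and
$g(x)=\sum_{|v|=r}T(x,v)g(v)$ for $r\geq|x|$. So Lemma \ref{ratio} gives
\begin{equation}\label{moments}
\lim_{r\to\infty}I_r^g(S_x)=g(x),\qquad x\in\Lambda .
\end{equation}
Taking $g=h$ and using (a), we see that $I_r^h(f)\to f(w)$ for every symmetric
polynomial $f$.

Now let $g$ be harmonic with $0\leq g\leq h$, fix $x$, and put $f=S_x-S_x(w)$.
Since $I_r^g\leq I_r^h$ and $I_r^h$ is a probability measure,
\begin{equation*}
|I_r^g(f)|^2\leq I_r^h(|f|)^2\leq I_r^h(f^2)\longrightarrow f(w)^2=0 .
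\end{equation*}
On the other hand $I_r^g(f)\to g(x)-g(\rho)h(x)$ by (\ref{moments}). Hence
$g=g(\rho)h$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The representation theorem for quantum random walks}\label{quantum}

As in \cite{Co} and \cite{NT}, the proof consists in approximating a harmonic
element by potentials. Collins does this for extremal elements, using Biane's
classification, and concludes by convexity. Neshveyev and Tuset, in a different
setting, use a noncommutative balayage theorem. Here the potentials are given by
a closed formula.

\subsection{The Martin kernel}

Let $G$ be a compact group. We denote by $\widehat{M(G)}$ the product of the
matrix algebras of its irreducible representations, by $M(G)$ the von Neumann
algebra of bounded elements, and by $\mathcal{K}$ the norm closure of the
finitely supported elements. Let $\Tr$ be the sum of the traces of the blocks,
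$\widehat{\Delta}$ the coproduct and $\varepsilon$ the counit.

Let $\mu$ be a positive form with $\mu(1)=q\in\,]0,1[$. As in \cite{Co}, it is
finitely supported, so that $P=(\mathrm{id}\otimes\mu)\widehat{\Delta}$ acts on
$\widehat{M(G)}$. This map is completely positive, $P1=q1$, and each block of
$Pf$ depends on finitely many blocks of $f$. On $M(G)$ it has norm $q$, so
$U=\sum_{l\geq 0}P^l$ is the inverse of $\mathrm{id}-P$. We assume that
$\varepsilon U=\sum_l\mu^{*l}$ is faithful.

For a finitely supported form $\nu$, write $\nu U=\Tr(D_\nu\,\cdot)$. The
density $D=D_\varepsilon$ is positive, of trace class, and invertible in each
block. The Martin kernel is
\begin{equation*}
K_\nu=D^{-1/2}D_\nu D^{-1/2}.
\end{equation*}
In \cite{Co} it is also assumed that $\mu=\widetilde{\mu}(A\,\cdot)$, with
$\widetilde{\mu}$ tracial, $A\geq 0$ and $\widehat{\Delta}A=A\otimes A$. The
kernel is defined there by
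$\nu U(f)=\varepsilon U(A^{-1/2}K_\nu A^{1/2}f)$. In that case
$\mu^{*l}=\widetilde{\mu}^{*l}(A\,\cdot)$ with $\widetilde{\mu}^{*l}$ tracial,
so each block of $D$ is a multiple of that of $A$, and the two definitions
agree. We do not need this assumption.

The elements $K_\nu$ are bounded. Indeed, if $\nu\geq 0$, faithfulness gives
$\nu\leq c\sum_{l<m}\varepsilon P^l$ for some $c$ and $m$. So
$\nu U\leq cm\,\varepsilon U$, that is, $0\leq K_\nu\leq cm$. Moreover every
finitely supported element $b$ is a $K_\nu$: take $\nu=\eta-\eta P$ with
$\eta=\Tr(D^{1/2}bD^{1/2}\,\cdot)$. Hence the $C^*$-algebra $MS$ generated by
the $K_\nu$ contains $\mathcal{K}$, and the Martin boundary is
$MB=MS/\mathcal{K}$. Note that $K_\varepsilon=1$.

\subsection{Approximation by potentials}

Let $h\in\widehat{M(G)}$ be positive with $Ph=h$. For $r>0$, put
\begin{equation*}
h_r=rh(r+h)^{-1}=r-r^2(r+h)^{-1}.
\end{equation*}
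This is the parallel sum of $h$ and $r$ in the sense of \cite{AD}. We have
$0\leq h_r\leq r$, and $h_r$ increases to $h$ in each block as $r\to\infty$. The
next lemma is a case of the Jensen inequality of Davis and Choi (see \cite{Ch}).

\begin{Lem}\label{super}
We have $Ph_r\leq h_r$.
\end{Lem}

\begin{proof}
The first matrix below is positive, because its Schur complement is zero. The
second is its image under $P$, so it is positive too:
\begin{equation*}
\begin{pmatrix} r+h & r\\ r & r-h_r\end{pmatrix},\qquad
\begin{pmatrix} qr+h & qr\\ qr & qr-Ph_r\end{pmatrix}.
\end{equation*}
Taking the Schur complement of the second gives
$Ph_r\leq qr-(qr)^2(qr+h)^{-1}=h_{qr}\leq h_r$.
\end{proof}

\begin{Thm}[{\cite[Theorem 3.3]{Co}}]
For every positive harmonic $h\in\widehat{M(G)}$, there is a positive form
$\omega$ on $MB$ such that $\nu(h)=\omega(K_\nu)$ for all finitely supported
$\nu$. It is a state when $h$ is normalized by $\varepsilon(h)=1$. It is unique
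if the $K_\nu$ span a dense subspace of $MS$.
\end{Thm}

\begin{proof}
The element $g_r=h_r-Ph_r$ is bounded and positive, and $Ug_r=h_r$. Define a
positive form on $MS$ by $\omega_r(b)=\Tr(D^{1/2}bD^{1/2}g_r)$. Then
\begin{equation*}
\omega_r(K_\nu)=\nu(Ug_r)=\nu(h_r)\longrightarrow\nu(h)\qquad(r\to\infty),
\end{equation*}
and $\|\omega_r\|=\omega_r(K_\varepsilon)\leq\varepsilon(h)$. Let $\omega$ be a
weak$^*$ cluster point of the $\omega_r$ as $r\to\infty$. It satisfies
$\omega(K_\nu)=\nu(h)$, and in particular $\omega(1)=\varepsilon(h)$. Since
$g_r\to h-Ph=0$ in each block, $\omega$ vanishes on finitely supported elements,
hence on $\mathcal{K}$. So it is a form on $MB$. Uniqueness follows from the
continuity of positive forms.
\end{proof}

\end{document}
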